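\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\enspace}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ord}{ord}
\newcommand{\XX}{\mathbf X}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.4em}

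\title[The Mori property under extension of scalars]{The Mori property under polynomial\protect\\
and ground field extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We prove that no finite number of indeterminates tests the Mori property
of polynomial rings. Over every countable field $k$ and for every
$n\ge0$, some subalgebra of $k[z,t]$ has a Mori polynomial ring in $n$
indeterminates but not in $n+1$. Another subalgebra has a Mori
polynomial ring in every finite number of indeterminates but not in
infinitely many. One-dimensional local domains show the same behavior.
These results follow from a realization theorem over an arbitrary field
$k$: for each countably generated $k$-algebra $C$ there is a subalgebra
$A\subseteq k[z,t]$ such that $A\otimes_kK$ is Mori exactly when $C$ has
no $k$-algebra homomorphism to the field $K$. The proof converts chains
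of divisorial ideals into sequences of decomposable tensors, and reads a
homomorphism from the words attached to their factors. For countable $k$
we determine all classes of extension fields over which an algebra can
fail to be Mori. Parallel statements hold for the ascending chain
condition on annihilators.
\end{abstract}
\maketitle

\section{Introduction}

A Mori domain is an integral domain whose integral divisorial ideals
satisfy the ascending chain condition. Noetherian domains and Krull
domains are Mori, and each of these two classes is closed under
adjoining an indeterminate. There is no such basis theorem for Mori
domains in general. In particular, induction gives no passage from one
indeterminate to several.

Querr\'e \cite{Querre} proved that $A[X]$ is Mori when $A$ is an
integrally closed Mori domain. Roitman \cite{RoitmanI,RoitmanII} related
the Mori property to the ascending chain condition on annihilators. He
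then showed that a field $k$ is contained in a Mori domain $A$ with
$A[X]$ not Mori if and only if $k$ is countable \cite{Roitman}; see
\cite{Barucci} for a survey. For annihilators, ascent over uncountable
fields is due to Camillo and Guralnick \cite{CG}, and counterexamples to
ascent appear in \cite{Kerr,Roitman,AC}. The work closest to ours is
that of Ced\'o and Herbera \cite{CH}. For each $n$ they construct a
commutative ring whose polynomial ring satisfies the chain condition on
annihilators in $n$ indeterminates but not in $n+1$.

Roitman's theorem leaves the problem of how many indeterminates must be
tested for the Mori property. If $A[X]$ is Mori, is $A[X,Y]$ Mori? If
$A[X_1,\ldots,X_n]$ is Mori for every $n$, is $A[X_1,X_2,\ldots]$ Mori?
We know of no earlier answer to the first question, and of none to the
second even for annihilators. Gabelli and Picozza
\cite[Section~4]{GP} raise a third question: does the Mori property
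ascend to $A[X]$ when $A$ has $t$-dimension one?

All three questions have negative answers.

\begin{theoremA}
Let $k$ be a countable field and let $\kappa$ be a cardinal with
$1\le\kappa\le\aleph_0$. There is a $k$-subalgebra $A$ of $k[z,t]$ such
that, for every set $\XX$ of indeterminates, $A[\XX]$ is a Mori domain
if and only if $|\XX|<\kappa$. There is also a one-dimensional local
domain with residue field $k$ that has the same property.
\end{theoremA}

Purely transcendental extensions play no special role in the proof. The
Mori property can be made to detect any countable system of polynomial
equations.

\begin{theoremB}
Let $k$ be a field and let $C$ be a nonzero countably generated
commutative $k$-algebra. There is a $k$-algebra $A$ with
$t^2k[z,t]\subseteq A\subseteq k[z,t]$ such that, for every extension
field $K$ of $k$, the domain $A\otimes_kK$ is Mori if and only if there
is no $k$-algebra homomorphism $C\to K$.
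\end{theoremB}

The reduction of the Mori property to annihilators modulo principal
ideals is Roitman's \cite{RoitmanI}. Our first contribution is a further
reduction to linear algebra. For a ring $k+Ut+t^2k[z,t]$, an infinite
chain of divisorial ideals produces a triangular pattern of products in
the subspace $U$. When $U$ comes from a space of quadrics, unique
factorization turns that pattern into one of decomposable tensors.

The second contribution is a space of tensors that encodes $C$. Each
factor of a decomposable tensor determines a finite word, and the tensor
belongs to the space only if one word begins with the other. A
triangular pattern therefore yields an infinite word, whose letters are
the values of a homomorphism $C\to K$. The construction imposes no bound
on the number of generators or on the transcendence degree of $C$, and
this is what gives the case $\kappa=\aleph_0$. It also applies to
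families of algebras. For countable $k$ we obtain a complete description
of the classes of fields over which an algebra can fail to be Mori
(Theorem~\ref{thm:classification}).

Countable generation as an algebra is stronger than countable generation
as a field. The field $k(T)$ is a countably generated $k$-algebra only
when $k$ is countable. Theorem~B is therefore compatible with Roitman's
positive result over uncountable fields. Example~\ref{ex:real} shows that
algebraic extensions of such fields can still destroy the Mori property.

Section~\ref{sec:ladders} carries out the reduction to tensors.
Section~\ref{sec:words} constructs the tensors attached to an algebra.
Section~\ref{sec:main} proves the realization and classification
theorems, deduces Theorem~A, and gives examples.

\section{Ladders and spaces of quadrics}\label{sec:ladders}

In this section we express the two chain conditions by a single
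combinatorial configuration. We then follow that configuration from a
domain to a field of leading coefficients, and from the field to a
tensor square.

\subsection{Conventions and chain conditions}

Rings and algebras are commutative and unital, and finite sets are
regarded as countable. If $M$ is a vector space over a field $k$ and $B$
is a $k$-algebra, we write $M_B=M\otimes_kB$. For a subspace
$M\subseteq L$ and a subalgebra $B\subseteq K$, a choice of complement
to $M$ in $L$ shows that
\begin{equation}\label{eq:intersection}
 M_K\cap L_B=M_B\qquad\text{inside }L_K.
\end{equation}

A nonzero ideal $I$ of a domain $D$ is \emph{divisorial} if
$I=(D:(D:I))$, with colons taken in $\Frac D$. Equivalently, $I$ is an
intersection of principal fractional ideals. The domain is \emph{Mori}
if these ideals satisfy the ascending chain condition. We use two
standard facts from \cite{Fossum}: Krull domains are Mori, and a
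polynomial ring in any set of indeterminates over a Krull domain is
Krull. Fields are counted among the Krull domains.

\begin{definition}\label{def:ladder}
Let $N$ be an additive subgroup of a ring $D$. An \emph{$N$-ladder in
$D$} is a sequence $(x_r,y_r)_{r\ge1}$ of pairs of elements of $D$ such
that
\[
 x_ry_s\in N\quad(r<s),\qquad x_ry_r\notin N\quad(r\ge1).
\]
If $V$ is a vector space and $\rho\subseteq V\otimes V$ is a subspace, a
\emph{$\rho$-ladder in $V$} is defined in the same way, with
$x_r\otimes y_s$ in place of $x_ry_s$ and $\rho$ in place of $N$.
\end{definition}

The entries of a ladder are nonzero, and every infinite subsequence of a
ladder is a ladder.

The next lemma is known. Its first two parts together give Roitman's
criterion \cite{RoitmanI}. We include the short proofs in the form that
we need.

\begin{lemma}\label{lem:criterion}
\leavevmode
\begin{enumerate}
\item A ring satisfies the ascending chain condition on annihilators if
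and only if it has no $0$-ladder.
\item A domain $D$ is Mori if and only if it has no $dD$-ladder for any
$0\ne d\in D$.
\item The intersection of two Mori subrings of a field is Mori.
\end{enumerate}
\end{lemma}
\begin{proof}
\step{(i) Annihilators.}Let $I_0\subsetneq I_1\subsetneq\cdots$ be
annihilator ideals, and choose $x_r\in I_r\setminus I_{r-1}$. Since
$I_{r-1}=\ann\ann I_{r-1}$, some $y_r\in\ann I_{r-1}$ has
$x_ry_r\ne0$. These pairs form a $0$-ladder. Conversely, a $0$-ladder
gives the ascending chain $I_r=\ann\{y_s:s>r\}$, with
$x_r\in I_r\setminus I_{r-1}$.

\step{(ii) Divisorial ideals.}Let $I_0\subsetneq I_1\subsetneq\cdots$ be
divisorial ideals. Choose $0\ne d\in I_0$ and
$x_r\in I_r\setminus I_{r-1}$. Divisoriality provides
$q_r\in(D:I_{r-1})$ with $x_rq_r\notin D$. Then $y_r=dq_r$ belongs to
$D$, and $(x_r,y_r)$ is a $dD$-ladder. Conversely, given a $dD$-ladder,
the ideals
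\[
 I_r=D\cap\bigcap_{s>r}dy_s^{-1}D
\]
contain $d$, are divisorial, and form an ascending chain with
$x_r\in I_r\setminus I_{r-1}$.

\step{(iii) Intersections.}Put $D=D_1\cap D_2$, so that
$dD=dD_1\cap dD_2$ for $0\ne d\in D$. Given a $dD$-ladder, there is an
index $i$ such that $x_ry_r\notin dD_i$ for infinitely many $r$. The
corresponding subsequence is a $dD_i$-ladder, contrary to (ii).
\end{proof}

\subsection{Subrings of a discrete valuation ring}

If a subring contains the square of the maximal ideal of a discrete
valuation ring, its ladders are governed by leading coefficients.

\begin{lemma}\label{lem:leading}
Let $K\subseteq E$ be fields and let $N\subseteq E$ be a $K$-subspace.
Then
\[
 D=K+Nt+t^2E[t]_{(t)}
\]
is a one-dimensional local domain with residue field $K$. If $E$ has no
$N$-ladder, then $D$ is Mori.
\end{lemma}
\begin{proof}
\step{Step 1: the ring structure.}Write $O=E[t]_{(t)}$, and let $\ord$
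be its valuation. The set $D$ is a subring of $O$. For $0\ne c\in K$ and
$n\in N$, an element congruent to $c+nt$ modulo $t^2O$ has inverse
congruent to $c^{-1}-c^{-2}nt$. Hence the elements of $D$ of order zero
are units of $D$, and $D$ is local with maximal ideal
$\mathfrak m=Nt+t^2O$. If $0\ne x\in\mathfrak m$ has order $e$, then
$\mathfrak m^{e+2}\subseteq xt^2O\subseteq xD$. Thus $\mathfrak m$ is
the only nonzero prime.

\step{Step 2: constant orders.}Suppose that $(x_r,y_r)$ is a $dD$-ladder
with $d\ne0$, and put $q_r=y_r/d$. Since $x_rq_r\notin t^2O$, we have
\[
 \ord x_r+\ord y_r\le\ord d+1.
\]
Both summands are nonnegative. After passing to a subsequence, we may
assume that $\ord x_r$ and $\ord q_r$ are independent of $r$. All the
products $x_rq_s$ then have one order $e\le1$. Also $e\ge0$, because
$x_1q_2\in D$.

\step{Step 3: the two possible orders.}If $e=0$, then $x_1q_3$ is a unit
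of $D$, and
\[
 x_2q_2=(x_1q_2)(x_2q_3)(x_1q_3)^{-1}\in D,
\]
a contradiction. So $e=1$. Let $a_r,b_r\in E$ be the leading
coefficients of the $t$-adic expansions of $x_r,q_r$. The product
$x_rq_s$ lies in $D$ exactly when $a_rb_s\in N$. Therefore $(a_r,b_r)$
is an $N$-ladder in $E$. The assertion follows from
Lemma~\ref{lem:criterion}(ii).
\end{proof}

\subsection{Products in a space of quadrics}

For a vector space $V$, let $V'$ be a second copy of $V$, with
identification $v\mapsto v'$. The polynomial ring $\Sym(V\oplus V')$ is
bigraded, and we identify $V\otimes V$ with its part of bidegree $(1,1)$
by $v\otimes w\mapsto vw'$. A subspace of $V\otimes V$ is
\emph{symmetric} if it is stable under $v\otimes w\mapsto w\otimes v$.

A ladder in a field may have arbitrary entries. Unique factorization
allows us to replace them by linear forms.

\begin{lemma}\label{lem:quadrics}
Let $V$ be a vector space over a field $K$, and let
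$\rho\subseteq V\otimes_KV$ be a symmetric subspace. Let
$\varphi:\Sym_K(V\oplus V')\to E$ be a $K$-algebra homomorphism to a
field that is injective on forms of degree four. If $E$ has a
$\varphi(\rho)$-ladder, then $V$ has a $\rho$-ladder.
\end{lemma}
\begin{proof}
\step{Step 1: quartic identities.}Put $N=\varphi(\rho)$ and let
$(a_r,b_r)$ be an $N$-ladder. For $r<s$ we have $a_rb_s\in N$, whereas
$a_sb_s\notin N$ and $a_rb_r\notin N$. Hence no two of the $a_r$ are
proportional over $K$, and neither are two of the $b_r$.

For $r<s$ choose $q_{rs}\in\rho$ with $\varphi(q_{rs})=a_rb_s$. These
forms are nonzero. Injectivity in degree four gives
\begin{equation}\label{eq:quartic}
 q_{rs}\,q_{r's'}=q_{rs'}\,q_{r's}
 \qquad\bigl(\max(r,r')<\min(s,s')\bigr).
\end{equation}

\step{Step 2: the first row.}The ring $\Sym_K(V\oplus V')$ is factorial,
and divisors of nonzero bihomogeneous elements are bihomogeneous. Write
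$q_{13}/q_{23}=f_1/f_2$ in lowest terms. Then $f_1$ and $f_2$ have the
same bidegree. By \eqref{eq:quartic}, $q_{1s}f_2=f_1q_{2s}$ for $s\ge3$,
so
\[
 q_{1s}=f_1g_s\qquad(s\ge3)
\]
for bihomogeneous elements $g_s$. The form $f_1$ is not constant, since
$a_1$ and $a_2$ are not proportional. No two of the $g_s$ are
proportional, since this holds for the $b_s$. As the $g_s$ have a common
bidegree, they are not constant either. Thus $f_1$ lies in one of
$V,V'$, and the $g_s$ are pairwise nonassociate linear forms in the
other.

\step{Step 3: the remaining rows and the diagonal.}Let $r\ge3$ and let
$s,s'>r$ be distinct. Taking $r'=1$ in \eqref{eq:quartic} gives
$q_{rs}g_{s'}=q_{rs'}g_s$. It follows that
\[
 q_{rs}=f_rg_s\qquad(s>r),
\]
where $f_r$ is independent of $s$ and lies in the same summand as $f_1$.
Apply $\varphi$ to the identity
$(f_rg_r)\,q_{1,r+1}=q_{1r}\,q_{r,r+1}$ and cancel $a_1b_{r+1}$. We get
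$\varphi(f_rg_r)=a_rb_r\notin N$, so $f_rg_r\notin\rho$. On the other
hand, $f_rg_s\in\rho$ for $3\le r<s$. Identify $V'$ with $V$. Because
$\rho$ is symmetric, $(f_r,g_r)_{r\ge3}$ is a $\rho$-ladder whichever
summand contains $f_1$.
\end{proof}

\section{Bilinear relations and points of algebras}\label{sec:words}

We now attach to an algebra $C$ a symmetric space of tensors whose
ladders over a field $K$ detect the homomorphisms $C\to K$. Membership
of a decomposable tensor in this space will depend only on finite data
attached to its two factors.

\subsection{The spaces of functionals}

Let $k$ be a field and let $C$ be a nonzero countably generated
$k$-algebra. Fix a sequence $c_1,c_2,\ldots$ that generates $C$ and in
which every term occurs infinitely often. For a finite set $J$ of
positive integers, put $c_J=\prod_{m\in J}c_m$, with $c_\emptyset=1$.
Because of the repetitions, these products span $C$.

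For $i\ge1$ and $1\le m\le i+1$, let $C_{m,i}$ be the $k$-span of the
$c_J$ with $J\subseteq\{m,\ldots,i\}$. These spaces have finite
dimension, and
\begin{equation}\label{eq:recursion}
 C_{i+1,i}=k\cdot1,\qquad
 C_{m,i}=C_{m+1,i}+c_mC_{m+1,i}\quad(m\le i).
\end{equation}

\begin{definition}\label{def:tensors}
Put $V_i=\Hom_k(C_{1,i},k)$, and regard $V_i\otimes_kV_j$ as the dual of
$C_{1,i}\otimes_kC_{1,j}$. Let $\rho_{ij}\subseteq V_i\otimes_kV_j$
consist of the functionals that vanish on all the elements
\[
 c_ma\otimes b-a\otimes c_mb
 \qquad\bigl(m\le\min(i,j),\ a\in C_{m+1,i},\ b\in C_{m+1,j}\bigr)
\]
and, when $i=j$, also on $1\otimes1$. Set
\[
 V(C)=\bigoplus_{i\ge1}V_i,\qquad
 \rho(C)=\bigoplus_{i,j\ge1}\rho_{ij}\subseteq V(C)\otimes_kV(C).
\]
\end{definition}

The space $V(C)$ has countable dimension, and $\rho(C)$ is symmetric.
Fix an extension field $K$ of $k$. Then $(V_i)_K=\Hom_k(C_{1,i},K)$, and
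we call its nonzero elements the \emph{functionals of level $i$}. For
functionals $v,w$ of levels $i,j$, write $v\perp w$ when
$v\otimes w\in(\rho_{ij})_K$. Kernels commute with extension of the
ground field, so $v\perp w$ means that
\begin{align}
 v(c_ma)\,w(b)&=v(a)\,w(c_mb)
 &&\text{for all $m,a,b$ as in Definition~\ref{def:tensors}},
 \label{eq:exchange}\\
 v(1)\,w(1)&=0&&\text{if }i=j.\label{eq:diagonal}
\end{align}

\subsection{The word of a functional}

Let $v$ be a functional of level $i$. Its \emph{length} $\ell(v)$ is the
largest $m\le i$ such that $v$ does not vanish on $C_{m,i}$. For $m\le i$
define two linear maps $C_{m+1,i}\to K$ by
\[
 v_m^0(a)=v(a),\qquad v_m^1(a)=v(c_ma).
\]
By \eqref{eq:recursion}, the pair $(v_m^0,v_m^1)$ is nonzero exactly
when $m\le\ell(v)$. For these $m$ put
\[
 \tau_m(v)=
 \begin{cases}
  \tau&\text{if $v_m^0\ne0$ and $v_m^1=\tau v_m^0$ with $\tau\in K$},\\
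  \infty&\text{if $v_m^0=0$},\\
  *&\text{if $v_m^0$ and $v_m^1$ are linearly independent over $K$}.
 \end{cases}
\]
The \emph{word} of $v$ is
$\pi(v)=(\tau_1(v),\ldots,\tau_{\ell(v)}(v))$. The symbol $\infty$ can
occur only as its last letter, because $v_m^0\ne0$ for $m<\ell(v)$.
We call $v$ \emph{complete} if $v(1)\ne0$; in that case $\ell(v)=i$.
The \emph{type} of $v$ consists of its word together with the
information whether $v$ is complete.

The relation $\perp$ can be read from the types.

\begin{lemma}\label{lem:types}
Two functionals $v,w$ satisfy $v\perp w$ if and only if both of the
following conditions hold:
\begin{enumerate}
\item $\tau_m(v)=\tau_m(w)\ne *$ for every $m\le\min(\ell(v),\ell(w))$;
\item if $v$ and $w$ are both complete, then $\ell(v)\ne\ell(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The length of a complete functional is its level, so
\eqref{eq:diagonal} is equivalent to (ii). For a fixed $m$ not exceeding
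either level, \eqref{eq:exchange} is the identity
\begin{equation}\label{eq:rank-one}
 v_m^1\otimes w_m^0=v_m^0\otimes w_m^1.
\end{equation}
If $m>\ell(v)$ or $m>\ell(w)$, both sides vanish. Assume that
$m\le\min(\ell(v),\ell(w))$.

If $v_m^0=0$, then $v_m^1\ne0$, and \eqref{eq:rank-one} holds exactly
when $w_m^0=0$, that is, when both letters are $\infty$. The case
$w_m^0=0$ is symmetric. Suppose finally that $v_m^0$ and $w_m^0$ are
nonzero. If \eqref{eq:rank-one} holds, evaluate its second factor at an
element on which $w_m^0$ does not vanish. This gives $v_m^1=\tau v_m^0$
with $\tau\in K$, and substitution gives $w_m^1=\tau w_m^0$. Conversely,
these two equalities imply \eqref{eq:rank-one}.
\end{proof}

Words that can be prolonged indefinitely satisfy all the relations
of $C$.

\begin{lemma}\label{lem:branch}
Let $\tau_1,\tau_2,\ldots$ be elements of $K$. Suppose that each finite
sequence $(\tau_1,\ldots,\tau_n)$ is a proper initial segment of the
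word of some functional. Then there is a $k$-algebra homomorphism
$\chi:C\to K$ with $\chi(c_m)=\tau_m$ for every $m$.
\end{lemma}
\begin{proof}
\step{Step 1: linear relations.}Write $\tau_J=\prod_{m\in J}\tau_m$.
Fix $n$, and choose a functional $v$, say of level $i$, such that
$\ell(v)>n$ and $\pi(v)$ begins with $\tau_1,\ldots,\tau_n$. There is
$a\in C_{n+1,i}$ with $v(a)\ne0$. Let $J\subseteq\{1,\ldots,n\}$ have
least element $m$. Then $c_{J\setminus\{m\}}a\in C_{m+1,i}$, and hence
$v(c_Ja)=\tau_m\,v(c_{J\setminus\{m\}}a)$. Induction on $|J|$ gives
\[
 v(c_Ja)=\tau_J\,v(a)\qquad(J\subseteq\{1,\ldots,n\}).
\]
Consequently every $k$-linear relation among these $c_J$ also holds
among the $\tau_J$. Since $n$ is arbitrary and the $c_J$ span $C$, there
is a $k$-linear map $\chi:C\to K$ with $\chi(c_J)=\tau_J$ for all finite
$J$. In particular $\chi(1)=1$.

\step{Step 2: multiplicativity.}Let $I,J$ be finite sets. Every
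generator occurs infinitely often, so there is a finite set $J'$
disjoint from $I$ with $c_{J'}=c_J$. Then
\[
 \chi(c_Ic_J)=\chi(c_{I\cup J'})=\tau_I\tau_{J'}
 =\chi(c_I)\chi(c_{J'})=\chi(c_I)\chi(c_J).
\]
By linearity, $\chi$ is multiplicative.
\end{proof}

\subsection{Ladders and homomorphisms}

We treat a family $(C_\lambda)_{\lambda\in\Lambda}$ of nonzero countably
generated $k$-algebras at once. Put
\begin{equation}\label{eq:family}
 V=\bigoplus_{\lambda\in\Lambda}V(C_\lambda),\qquad
 \rho=\bigoplus_{\lambda\in\Lambda}\rho(C_\lambda)\subseteq V\otimes_kV.
\end{equation}
The subspace $\rho$ is symmetric, and its component in
$V(C_\lambda)\otimes_kV(C_\mu)$ is zero for $\lambda\ne\mu$.

\begin{theorem}\label{thm:ladder-point}
For an extension field $K$ of $k$, the space $V_K$ has a $\rho_K$-ladder
if and only if there is a $k$-algebra homomorphism $C_\lambda\to K$ for
some $\lambda\in\Lambda$.
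\end{theorem}
\begin{proof}
Let $\chi:C\to K$ be a homomorphism, where $C=C_\lambda$, and let $v_i$
be its restriction to $C_{1,i}$. Every pair $v_i,v_j$ satisfies
\eqref{eq:exchange}, and $v_i(1)=1$. Thus $v_i\perp v_j$ exactly when
$i\ne j$, and $(v_i,v_i)_{i\ge1}$ is a ladder.

For the converse, let $(v_r,w_r)_{r\ge1}$ be a $\rho_K$-ladder.

\step{Step 1: reduction to functionals on one algebra.}Decompose $V_K$
according to the pairs $(\lambda,i)$. The space $\rho_K$ is the direct
sum of its intersections with the resulting blocks of
$V_K\otimes_KV_K$. Hence $v\otimes w\in\rho_K$ if and only if the tensor
product of each component of $v$ with each component of $w$ lies in
$\rho_K$. For every $r$, replace $v_r$ and $w_r$ by components whose
tensor product is not in $\rho_K$. The new sequence is again a ladder.

For $r<s$ the nonzero tensor $v_r\otimes w_s$ lies in $\rho_K$, so $v_r$
and $w_s$ have the same index $\lambda$. Thus all $w_s$ with $s\ge2$
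have the index of $v_1$, and so do all $v_r$. After deleting the first
pair, we may assume that all entries are functionals attached to one
algebra $C=C_\lambda$.

\step{Step 2: each word occurs at most twice.}For $r<s$ we have
$v_r\perp w_s$, while $v_s\not\perp w_s$ and $v_r\not\perp w_r$. By
Lemma~\ref{lem:types}, the $v_r$ have pairwise distinct types, and so do
the $w_r$. A word belongs to at most two types. It therefore occurs at
most twice among the $\pi(v_r)$, and at most twice among the $\pi(w_r)$.

\step{Step 3: an infinite word.}Fix $r$. For $s>r$,
Lemma~\ref{lem:types}(i) shows that one of $\pi(v_r),\pi(w_s)$ is an
initial segment of the other. The word $\pi(v_r)$ has finitely many
initial segments. By Step~2, it is a proper initial segment of
$\pi(w_s)$ for all large $s$. It follows that $\pi(v_r)$ does not
contain $\infty$, which can occur only as a last letter of $\pi(w_s)$.
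It does not contain $*$ either, by Lemma~\ref{lem:types}(i).

Any two of the words $\pi(v_r)$ are initial segments of a common word
$\pi(w_s)$, so one begins with the other. Infinitely many of them are
distinct, and hence their lengths are unbounded. Their union is an
infinite sequence in $K$ that satisfies the hypothesis of
Lemma~\ref{lem:branch}. That lemma gives a homomorphism $C\to K$.
\end{proof}

\section{Ground field extension and polynomial rings}\label{sec:main}

It remains to place the tensors of Section~\ref{sec:words} in the
coefficient of $t$ of a polynomial ring. We allow scalars in any Krull
domain, so that field extensions and polynomial extensions are handled
together.

\subsection{The realization theorem}

Let $k$ be a field, let $(C_\lambda)_{\lambda\in\Lambda}$ be a family of
nonzero countably generated $k$-algebras, and define $V$ and $\rho$ by
\eqref{eq:family}. We choose a polynomial ring $P$ over $k$ and a
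$k$-algebra homomorphism
\[
 \varphi:\Sym_k(V\oplus V')\longrightarrow P
\]
that is injective on forms of degree two and on forms of degree four.

If $\Lambda$ is uncountable, let $\varphi$ be the identity. If $\Lambda$
is countable, take a basis $e_0,e_1,\ldots$ of $V\oplus V'$ and use the
Kronecker substitution
\[
 P=k[z],\qquad\varphi(e_m)=z^{5^m}.
\]
By uniqueness of expansions in base five, distinct monomials of degree
at most four have distinct powers of $z$ as images. In both cases the
injectivity persists after extension of the ground field. We keep the
name $\varphi$ for the extended maps. Put
\begin{equation}\label{eq:rings}
 U=\varphi(\rho),\qquad A=k+Ut+t^2P[t],\qquad R=A/t^3A.
\end{equation}
Since $t^5P[t]\subseteq t^3A$, the ring $R$ is local with residue field
$k$, and the fifth power of its maximal ideal is zero.

The two chain conditions fail over the same fields, and these are the
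fields prescribed by the family.

\begin{theorem}\label{thm:main}
Let $B$ be a Krull domain containing $k$, and put $K=\Frac B$. For the
rings in \eqref{eq:rings}, the following conditions are equivalent:
\begin{enumerate}
\item $A\otimes_kB$ is a Mori domain;
\item $R\otimes_kB$ satisfies the ascending chain condition on
annihilators;
\item there is no $k$-algebra homomorphism $C_\lambda\to K$ for any
$\lambda\in\Lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
The ring $A_B=B+U_Bt+t^2P_B[t]$ is a subring of the polynomial ring
$P_B[t]$, so it is a domain. Also $R_B=A_B/t^3A_B$. A $0$-ladder in
$R_B$ lifts to a $t^3A_B$-ladder in $A_B$, and every $t^3A_B$-ladder
reduces to a $0$-ladder. Thus (i) implies (ii) by
Lemma~\ref{lem:criterion}.

\step{Step 1: a homomorphism gives a chain.}Suppose that (iii) fails.
Theorem~\ref{thm:ladder-point} gives a $\rho_K$-ladder $(v_r,w_r)$ in
$V_K$. Multiplying its entries by nonzero elements of $B$, we may assume
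that they lie in $V_B$. Put $a_r=\varphi(v_r)$ and $b_r=\varphi(w_r')$,
which belong to $P_B$. By \eqref{eq:intersection} and injectivity in
degree two,
\begin{equation}\label{eq:products}
 a_rb_s\in U_B\iff a_rb_s\in U_K\iff v_r\otimes w_s\in\rho_K.
\end{equation}
The elements $a_rt^2$ and $b_st^2$ lie in $A_B$. Their product belongs
to $t^3A_B$ exactly when $a_rb_st\in A_B$, that is, when
$a_rb_s\in U_B$. Hence $(a_rt^2,b_rt^2)$ is a $t^3A_B$-ladder, and (ii)
fails.

\step{Step 2: absence of homomorphisms gives the Mori property.}Assume
(iii), and put $E=\Frac P_K$. By Theorem~\ref{thm:ladder-point}, $V_K$
has no $\rho_K$-ladder. By Lemma~\ref{lem:quadrics}, $E$ has no
$U_K$-ladder. Lemma~\ref{lem:leading} then shows that
\begin{equation}\label{eq:local-ring}
 D=K+U_Kt+t^2E[t]_{(t)}
\end{equation}
is Mori. Equation~\eqref{eq:intersection} gives $K\cap P_B=B$ and
$U_K\cap P_B=U_B$. Comparing the coefficients of $1$ and $t$, we obtain
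\[
 A_B=D\cap P_B[t].
\]
The ring $P_B[t]$ is Krull, so $A_B$ is Mori by
Lemma~\ref{lem:criterion}(iii).
\end{proof}

Theorem~B is the case of one algebra $C$ and of a field $B=K$. For
polynomial extensions, the same subspace $U$ also gives a local example.

\begin{proposition}\label{prop:local}
Put $L=\Frac P$, $O=L[t]_{(t)}$, and $A^\circ=k+Ut+t^2O$. Then $A^\circ$
is a one-dimensional local domain with residue field $k$. For every set
$\XX$ of indeterminates, $A^\circ[\XX]$ is Mori if and only if there is
no $k$-algebra homomorphism $C_\lambda\to k(\XX)$ for any
$\lambda\in\Lambda$.
\end{proposition}
\begin{proof}
The first assertion is part of Lemma~\ref{lem:leading}. Take $B=k[\XX]$
and $K=k(\XX)$. Then $E=\Frac P_K=L(\XX)$, and $L_K$ is a localization
of $L[\XX]$, so it is a subring of $E$. We have
\[
 O[\XX]=L_B\oplus L_Bt\oplus t^2O[\XX],\qquad
 A^\circ[\XX]=B\oplus U_Bt\oplus t^2O[\XX].
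\]
If a homomorphism $C_\lambda\to K$ exists, then \eqref{eq:products}
shows that $(a_rt^2,b_rt^2)$ is a $t^3A^\circ[\XX]$-ladder. Hence
$A^\circ[\XX]$ is not Mori.

If none exists, the ring $D$ in \eqref{eq:local-ring} is Mori. Applying
\eqref{eq:intersection} to the subspaces $k$ and $U$ of $L$ gives
$A^\circ[\XX]=D\cap O[\XX]$. Since $O[\XX]$ is Krull,
Lemma~\ref{lem:criterion}(iii) completes the proof.
\end{proof}

\subsection{Classes of fields and numbers of indeterminates}

A ladder involves only countably many scalars, and it survives every
extension of the ground field. Over a countable field these are the only
restrictions. Recall that a $k$-algebra $A$ is \emph{geometrically
integral} if $A_K$ is a domain for every extension field $K$.

\begin{theorem}\label{thm:classification}
Let $k$ be a countable field and let $\mathcal K$ be a class of
extension fields of $k$. The following conditions are equivalent:
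\begin{enumerate}
\item for some geometrically integral $k$-algebra $A$, the class
$\mathcal K$ consists of the fields $K$ such that $A_K$ is not Mori;
\item for some $k$-algebra $R$, the class $\mathcal K$ consists of the
fields $K$ such that $R_K$ fails the ascending chain condition on
annihilators;
\item every member of $\mathcal K$ has a countable subextension in
$\mathcal K$, and every field into which a member of $\mathcal K$ embeds
over $k$ belongs to $\mathcal K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). For an embedding $F\to K$ of extension fields, the map
$A_F\to A_K$ is faithfully flat. Thus $dA_K\cap A_F=dA_F$ for
$d\in A_F$, and a sequence in $A_F$ is a $dA_F$-ladder if and only if
its image is a $dA_K$-ladder. By Lemma~\ref{lem:criterion}(ii),
$F\in\mathcal K$ implies $K\in\mathcal K$. If $K\in\mathcal K$, choose
$0\ne d\in A_K$ and a $dA_K$-ladder. All these elements lie in $A_F$ for
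a countable subextension $F$, and then $F\in\mathcal K$. This proves
(iii). The same argument with $0$-ladders shows that (ii) implies (iii).

Assume (iii), and let $(C_\lambda)$ be a set of representatives of the
isomorphism classes of countable members of $\mathcal K$. They are
countably generated $k$-algebras. A field $K$ belongs to $\mathcal K$
exactly when it receives a $k$-algebra homomorphism from some
$C_\lambda$. Theorem~\ref{thm:main} now gives (i) and (ii).
\end{proof}

We next specialize to rational function fields. Part (i) below contains
Theorem~A, and part (ii) shows that it covers every possible behavior.

\begin{corollary}\label{cor:threshold}
\leavevmode
\begin{enumerate}
\item Let $k$ be a countable field and let $1\le\kappa\le\aleph_0$.
There are a subalgebra $A\subseteq k[z,t]$, a one-dimensional local
domain $A^\circ\subseteq k(z,t)$ with residue field $k$, and a local
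$k$-algebra $(R,\mathfrak m)$ with $\mathfrak m^5=0$, such that each of
the following conditions on a set $\XX$ of indeterminates is equivalent
to $|\XX|<\kappa$: the domain $A[\XX]$ is Mori; the domain
$A^\circ[\XX]$ is Mori; the ring $R[\XX]$ satisfies the ascending chain
condition on annihilators.
\item Let $D$ be a Mori domain. Either $D[\XX]$ is Mori for every set
$\XX$, or there is a cardinal $1\le\kappa\le\aleph_0$ such that $D[\XX]$
is Mori exactly when $|\XX|<\kappa$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), let $C$ be the field of rational functions in $\kappa$
indeterminates over $k$. It is countable, hence countably generated as a
$k$-algebra. By transcendence degree, a $k$-algebra homomorphism
$C\to k(\XX)$ exists if and only if $|\XX|\ge\kappa$. Apply
Theorem~\ref{thm:main} with $B=k[\XX]$, and
Proposition~\ref{prop:local}.

For (ii), let $\XX\subseteq\mathbf Y$ and $d\in D[\XX]$. Then
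$dD[\mathbf Y]\cap D[\XX]=dD[\XX]$. By Lemma~\ref{lem:criterion}(ii),
failure of the Mori property passes from $D[\XX]$ to $D[\mathbf Y]$.
Moreover, an element $d$ and a ladder involve only countably many
indeterminates. So if the Mori property fails for some set, the least
cardinality $\kappa$ of such a set is at most $\aleph_0$.
\end{proof}

For finite $\kappa$, the existence of a ring with the stated behavior of
annihilators is already known from \cite{Kerr,Roitman,CH}. Our addition
for annihilators is the case $\kappa=\aleph_0$, together with
Theorem~\ref{thm:classification}. For Mori domains, the cases $\kappa=2$
and $\kappa=\aleph_0$ answer the first two questions of the
introduction. The ring $A^\circ$ for $\kappa=1$ answers the third, since
a one-dimensional domain has $t$-dimension one.

\subsection{Examples and final remarks}

The examples below concern extensions that polynomial rings do not
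detect. In the first, the ground field is uncountable and the extension
is quadratic.

\begin{example}\label{ex:real}
There is an $\mathbb R$-subalgebra $A\subseteq\mathbb R[z,t]$ such that
$A[\XX]$ is Mori for every set $\XX$, while the finite \'etale extension
$A[\sqrt{-1}\,]$ is a domain that is not Mori.
\end{example}
\begin{proof}
Take $k=\mathbb R$ and $C=\mathbb C$ in Theorem~\ref{thm:main}. The
element $-1$ is not a square in $\mathbb R(\XX)$, so condition (iii)
holds for $B=\mathbb R[\XX]$. It fails for $B=\mathbb C$.
\end{proof}

Finitely generated extensions do not form a sufficient test either, even
when the extension that causes the failure is algebraic.

\begin{example}\label{ex:closure}
There is a $\mathbb Q$-subalgebra $A\subseteq\mathbb Q[z,t]$ such that
$A_K$ is Mori for every finitely generated extension field $K$ of
$\mathbb Q$, but $A_{\overline{\mathbb Q}}$ is not Mori.
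\end{example}
\begin{proof}
Take $C=\overline{\mathbb Q}$ in Theorem~B. The algebraic numbers in a
finitely generated field $K$ form a number field, so $C$ does not embed
in $K$.
\end{proof}

A countable family of algebras allows a disjunction of systems of
equations.

\begin{example}\label{ex:ordered}
There is a $\mathbb Q$-subalgebra $A\subseteq\mathbb Q[z,t]$ such that,
for a field $K$ of characteristic zero, $A_K$ is Mori if and only if $K$
is formally real.
\end{example}
\begin{proof}
Apply Theorem~\ref{thm:main} to the algebras
\[
 C_n=\mathbb Q[T_1,\ldots,T_n]/(1+T_1^2+\cdots+T_n^2)\qquad(n\ge1).
\]
Some $C_n$ maps to $K$ exactly when $-1$ is a sum of squares in $K$.
\end{proof}

The hypotheses in Theorem~A leave little room for improvement. Every
subalgebra of $k[z]$ is finitely generated, so two variables are needed,
and a domain of dimension zero is a field. For finite $\kappa$, the
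ground field must be countable by \cite{Roitman}, and the domain cannot
be integrally closed by \cite{Querre}. The local examples are
nevertheless close to discrete valuation rings: $A^\circ$ contains the
square of the maximal ideal of $O$, and $O$ is its complete integral
closure. Whether its polynomial rings are Mori is decided by the single
subspace $U$ of coefficients of $t$.

\end{document}
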